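\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand\les{\lesssim}
\newcommand\ges{\gtrsim}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\calS{\mathcal S}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The optimal resolvent estimate for the lattice Laplacian at every energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tadano and Taira proved that the resolvent of the Laplacian on $\Z^d$, $d\ge 4$, is uniformly bounded from $\ell^{q'}$ to $\ell^q$ for $q\ge\frac{2d}{d-3}$. We determine the optimal range of $q$ at each energy, endpoints and thresholds included. In particular, for $d\ge4$ the uniform estimate holds exactly when $q\ge\frac{2(d+2)}{d-1}$. We also obtain the sharp Stein--Tomas theorem for every regular Fermi surface.
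\end{abstract}

\maketitle

\section{Introduction}

For $d\ge 3$, let $H$ be the operator on $\ell^2(\Z^d)$ given by
\[
Hf(x)=d\,f(x)-\frac12\sum_{|y-x|=1}f(y).
\]
It is the Fourier multiplier with symbol
\[
h(\xi)=\sum_{i=1}^d(1-\cos\xi_i),\qquad \xi\in\T^d=(\R/2\pi\Z)^d,
\]
and its spectrum is $[0,2d]$. The level sets $M_E=\{h=E\}$ are the Fermi surfaces. The critical values of $h$ are the even integers in $[0,2d]$, and they are called thresholds. Writing $R(z)=(H-z)^{-1}$, we consider the inequality
\begin{equation}\label{RE}
\|R(z)f\|_{\ell^q}\les\|f\|_{\ell^{q'}},\qquad 2\le q\le\infty .
\end{equation}
We say that $\calS(E,q)$ holds if \eqref{RE} is true uniformly over the non-real $z$ in some complex neighborhood of $E$. Since the spaces $\ell^q$ increase with $q$, the problem is to find the smallest such $q$. Multiplication by $(-1)^{x_1+\dots+x_d}$ conjugates $H$ to $2d-H$, so we only consider $0\le E\le d$.

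For the Laplacian on $\R^d$ the answer is due to Kenig, Ruiz and Sogge \cite{KRS}. The smallest exponent is $\frac{2(d+1)}{d-1}$ at positive energies and $\frac{2d}{d-2}$ at zero energy. On the lattice the curvature of $M_E$ may vanish, in a way that changes with $E$. We list the strongest earlier results that we know of.

For $0<E<2$ the surface $M_E$ is convex with non-vanishing curvature, see \cite{ShVa}. The Euclidean exponent $\frac{2(d+1)}{d-1}$ is then admissible, see \cite{Cu,Ta1}.

The case $d=3$ is well understood. Erd\H{o}s and Salmhofer \cite{ErSa} studied the decay of the Fourier transform of measures on $M_E$. Taira \cite{Ta2} determined the singularities that occur and derived resolvent estimates from them; see also Cuenin and Schippa \cite{CuSc}.

For $d\ge4$ the available bounds come from the time decay $|t|^{-d/3}$ of $e^{-itH}$, see Stefanov and Kevrekidis \cite{StKe} and Korotyaev and M{\o}ller \cite{KoMo}. Tadano and Taira \cite{TaTa} proved \eqref{RE} uniformly in $z$ for $q\ge\frac{2d}{d-3}$. They also showed, by a Knapp example at $(\frac\pi2,\dots,\frac\pi2)$, that the Euclidean exponent $\frac{2d}{d-2}$ fails for $d\ge5$. That example requires only $q\ge\frac{2(d+2)}{d-1}$, which leaves a gap in every dimension $d\ge4$.

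In this paper we close this gap, and we find the optimal exponent separately at each energy. Define
\begin{equation}\label{gam}
\gamma(E)=\frac{d-1}2-\kappa(E),\qquad
\kappa(E)=\begin{cases}
0,& 0<E<2,\\
1/4,& 2<E<3,\\
(\lfloor E\rfloor-1)/6,& E\ge3,\\
1/2,& E\in\{0,2\},
\end{cases}
\end{equation}
and set $q(E)=2+\frac2{\gamma(E)}$. Our main result is the following.

\begin{theo}\label{mainT}
Let $d\ge3$ and $0\le E\le d$. Then $\calS(E,q)$ holds if and only if $q\ge q(E)$. Moreover, for $2\le q\le q(E)$ and $0<\delta\le1$,
\begin{equation}\label{rate}
\|R(E+i\delta)\|_{\ell^{q'}\to\ell^q}\approx\delta^{(1+\gamma(E))(1-\frac2q)-1}.
\end{equation}
\end{theo}

\begin{coro}\label{mainC}
i) If $d\ge4$, then \eqref{RE} holds uniformly over all non-real $z$ if and only if $q\ge\frac{2(d+2)}{d-1}$.

ii) If $E\in[0,d]$ is not a threshold and $q\ge 2$, then
\begin{equation}\label{ST}
\|\hat f\|_{L^2(M_E)}\les\|f\|_{\ell^{q'}}
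\end{equation}
holds if and only if $q\ge q(E)$.
\end{coro}

By i) and H\"older's inequality, the Birman--Schwinger operators $|V|^{1/2}R(z)|V|^{1/2}$ are uniformly bounded when $d\ge4$ and $V\in\ell^{(d+2)/3}$. If $V$ is real and small in this space, Kato's theorem \cite{Ka} shows that $H+V$ is unitarily equivalent to $H$. The corresponding exponent in \cite{TaTa} is $d/3$.

The proof also gives the decay of the Green's function $G_z$, the convolution kernel of $R(z)$.

\begin{theo}\label{greenT}
Let $d\ge3$ and $0\le E\le d$. Uniformly over non-real $z$ near $E$,
\begin{equation}\label{green}
|G_z(x)|\les\la x\ra^{-\gamma(E)}\cdot
\begin{cases}\log(2+|x|),&4\le E<5,\\ 1,&\text{otherwise.}\end{cases}
\end{equation}
If $E\ne0,2$, the exponent $\gamma(E)$ cannot be increased.
\end{theo}

We claim no novelty for $d=3$ or for $E<2$; these cases are included because they need no additional argument. We treat only dual pairs of exponents $(q',q)$.

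We now describe the proof. The kernel of $e^{-itH}$ is a product of $d$ one-dimensional waves. Such a wave has size $t^{-1/2}$, unless its frequency is close to an inflection point of the cosine, where it can reach $t^{-1/3}$. At a fixed position, however, it reaches this size only during a time interval of length $t^{1/3}$. An argument through Strichartz estimates takes the supremum over positions first, and so it cannot use this fact. We integrate in time first. For $E\ge4$ this gives the right power without using any cancellation in time.

Four inflection coordinates form a borderline case, in which a logarithm appears. It is really present in \eqref{green}. For $d=4$ one has
\[
G_{4+i0}(n,n,n,n)=i\int_0^\infty J_n(t)^4\,dt,
\]
which is of order $n^{-1}\log n$ by the classical asymptotics of Bessel functions. We remove the logarithm from \eqref{RE} by a Littlewood--Paley decomposition in a single coordinate. This way of reaching an endpoint is familiar in restriction theory; see for instance Ikromov and M\"uller \cite{IkMu}.

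For $E<4$ the cancellation in time matters, and we need to know the singularities of the height functions on $M_E$. We reduce their classification, in all dimensions at once, to an elementary question on power sums.

\subsection{Notation}
We write $A\les B$ for $A\le CB$, and $A\approx B$ for $A\les B\les A$. The constant may depend on $d$, $E$, $q$ and on fixed cutoff functions. It never depends on $z$, $x$, $t$ or on the scales $\delta$, $\rho$. The letter $N$ stands for an arbitrarily large exponent, $\la x\ra=(1+|x|^2)^{1/2}$, and $\xi=(\xi_1,\xi')$.

We use $\hat f(\xi)=\sum_xf(x)e^{-ix\cdot\xi}$, and $m(D)$ is the multiplier with symbol $m$. Since $R(\bar z)=R(z)^*$, we assume from now on that $\im z>0$.

A coordinate $\xi_i$ is an \emph{inflection coordinate} of $\xi$ if $\cos\xi_i=0$. Their number is denoted by $j(\xi)$. Each of them contributes $1$ to $h$, so
\begin{equation}\label{jE}
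j(\xi)\le\lfloor E\rfloor,\qquad\xi\in M_E .
\end{equation}

\section{Geometry of the Fermi surfaces}\label{geo}

Throughout this section $0<E<4$ and $E\ne2$, so that $M_E$ is smooth. Fix $\xi^0\in M_E$ and put $s_i=\sin\xi_i^0$, $c_i=\cos\xi^0_i$. Then $\nabla h(\xi^0)=s$. The \emph{height function} at $\xi^0$ is the restriction of $\xi\mapsto s\cdot(\xi-\xi^0)$ to $M_E$. It has a critical point at $\xi^0$, and its Hessian there is a non-zero multiple of the form $\sum c_i\eta_i^2$ on $s^\perp$.

We use two facts from the classification of critical points, see \cite{AGV}. A critical point of corank at most one and Milnor number $k<\infty$ has type $A_k$. A critical point of corank two has type $D_4$ if the cubic term, restricted to the kernel of the Hessian, is a product of three pairwise independent linear forms. We attach to these types the indices
\[
\kappa(A_k)=\frac12-\frac1{k+1},\qquad \kappa(D_4)=\frac13 .
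\]

\begin{prop}\label{geoP}
At every point of $M_E$ the height function has type
\begin{itemize}
\item $A_1$, if $0<E<2$;
\item $A_k$ with $k\le3$, if $2<E<3$;
\item $A_k$ with $k\le5$, or $D_4$, if $3\le E<4$.
\end{itemize}
In all cases its index is at most $\kappa(E)$.
\end{prop}

The proof rests on the following lemma.

\begin{lema}\label{mom}
Let $c_1,\dots,c_n\in[-1,1]\setminus\{0\}$, and assume that $e=\sum(1-c_i)$ is not an even integer. Let $\nu$ be the number of negative $c_i$, and set
\[
u_i=c_i^{-2}-1,\qquad m_k=\sum_ic_iu_i^k .
\]
i) If $\nu=0$ or $e<\nu+1$, then $m_1\ne0$.

\noindent ii) At least one of $m_1,\dots,m_{2\nu+1}$ is non-zero.
\end{lema}

\begin{proof}
i) We have $c_iu_i=\varphi(c_i)$, where $\varphi(c)=c^{-1}-c$. The function $\varphi$ is odd, and it is non-negative and strictly decreasing on $(0,1]$. If $\nu=0$, all terms of $m_1$ are non-negative, and they do not all vanish since $e\ne0$.

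Assume $\nu\ge1$, and put $A=\sum_{c_i<0}|c_i|$ and $B=\sum_{c_i>0}(1-c_i)$. Then $e=\nu+A+B$, so the hypothesis says that $A<1-B$. The function $b\mapsto\varphi(1-b)$ is convex on $[0,1)$ and vanishes at $0$, hence it is superadditive. Therefore
\[
\sum_{c_i>0}\varphi(c_i)\le\varphi(1-B)<\varphi(A)\le\sum_{c_i<0}\varphi(|c_i|),
\]
which means that $m_1<0$.

ii) Suppose that $m_1=\dots=m_{2\nu+1}=0$. The polynomial $P(u)=u\prod_{c_i<0}(u-u_i)^2$ has degree $2\nu+1$ and no constant term, so $\sum c_iP(u_i)=0$. The terms with $c_i<0$ vanish and the others are non-negative. Hence every $u_i$ is a root of $P$, and the $u_i$ take at most $\nu$ distinct non-zero values.

By the Vandermonde determinant, $\sum_{u_i=u}c_i=0$ for each such value $u$. The $c_i$ in this sum have the same modulus, so they split into opposite pairs, and each pair contributes $2$ to $e$. The remaining $c_i$ equal $\pm1$ and contribute $0$ or $2$. Thus $e$ is an even integer, a contradiction.
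\end{proof}

\begin{proof}[Proof of Proposition \ref{geoP}]
Let $j=j(\xi^0)$; by \eqref{jE} we have $j\le3$. The symbol $h$ is invariant under permutations and sign changes of the coordinates. We may therefore assume that $\xi^0_1=\dots=\xi^0_j=\frac\pi2$, and that $s_1\ne0$ if $j=0$.

We use $\xi'$ as a coordinate on $M_E$. The partial derivatives of the height function are $s_i-s_1\sin\xi_i/\sin\xi_1$, $i\ge2$. Adjoining the variable $t=\sin\xi_1/s_1$, we see that the Milnor number is the dimension of the local algebra at $(\xi,t)=(\xi^0,1)$ of the system
\begin{equation}\label{lag}
\sin\xi_i=ts_i\quad(1\le i\le d),\qquad h(\xi)=E .
\end{equation}
For $i>j$ the $i$-th equation determines $\xi_i$ as an analytic function of $w=t^2-1$, and $\cos\xi_i=c_i\sqrt{1-u_iw}$ with $u_i=c_i^{-2}-1$. The contribution of these coordinates to $h(\xi)-E$ is then
\[
g(w)=\sum_{i>j}c_i\big(1-\sqrt{1-u_iw}\big).
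\]
For $k\ge1$, the $k$-th Taylor coefficient of $g$ is a positive multiple of $m_k=\sum_{i>j}c_iu_i^k$.

\emph{The case $j=0$.} The form $\sum c_i\eta_i^2$ is non-degenerate on $\R^d$, so the corank is at most one. The system \eqref{lag} reduces to $g(w)=0$. The Milnor number is therefore the first $k$ with $m_k\ne0$.

We apply Lemma \ref{mom} with $e=E$. Each negative $c_i$ contributes more than $1$ to $E$, so $\nu\le\lfloor E\rfloor$. If $\nu=\lfloor E\rfloor$, part i) gives the type $A_1$. Otherwise part ii) gives $k\le2\nu+1\le2\lfloor E\rfloor-1$. This proves the claim in each of the three ranges.

If $j\ge1$, we parametrize $s^\perp$ by $\eta'$. The kernel of the Hessian is
\[
\mathcal N=\{\eta:\ \eta_1+\dots+\eta_j=0,\ \ \eta_i=0\text{ for }i>j\},
\]
so the corank is $j-1$. In particular, $j=1$ gives the type $A_1$.

\emph{The case $j=2$.} Here $2<E<4$. We apply Lemma \ref{mom} i) to $c_3,\dots,c_d$. Since $e=E-2\in(0,2)$, either $\nu=0$, or $\nu=1$ and $e<\nu+1$. Hence $m_1\ne0$.

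Write $\xi_i=\frac\pi2+\eta_i$ for $i=1,2$, and let $a=\sin\eta_1$, $b=\sin\eta_2$. The first two equations in \eqref{lag} are equivalent to $w=-a^2$ and $a^2=b^2$. The last one is $a+b+g(-a^2)=0$. Eliminating $b$ leaves
\[
g(-a^2)\big(2a+g(-a^2)\big)=0 .
\]
The left side vanishes to order exactly three, so the type is $A_3$.

\emph{The case $j=3$.} Here $E\ge3$. For $\eta\in\mathcal N$,
\[
h(\xi^0+\eta)-E=\sum_{i=1}^3\sin\eta_i=-\frac12\eta_1\eta_2\eta_3+O(|\eta|^5).
\]
Write $M_E$ as a graph over its tangent plane. It follows that the cubic term of the height function on $\mathcal N$ is a non-zero multiple of $\eta_1\eta_2(\eta_1+\eta_2)$. The type is $D_4$.
\end{proof}

\section{Reduction to a local problem}

\subsection{Localization in frequency}
By a \emph{product cutoff} at $\xi^0$ we mean a function $\chi(\xi)=\prod_i\chi_i(\xi_i)$, where each $\chi_i$ is smooth, takes values in $[0,1]$, equals $1$ near $\xi_i^0$ and is supported in a short interval. The upper bounds stated in the introduction all come from the next result.

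\begin{prop}\label{keyP}
Let $0\le E\le d$ and $\xi^0\in M_E$. There is a product cutoff $\chi$ at $\xi^0$ such that, uniformly for $\im z>0$,
\begin{equation}\label{loc}
\|\chi(D)R(z)\|_{\ell^{q'}\to\ell^{q}}\les1,\qquad q=q(E),
\end{equation}
and such that the kernel $G$ of $\chi(D)R(z)$ obeys the bound \eqref{green}.
\end{prop}

Let us derive these upper bounds. By compactness there are finitely many such cutoffs $\chi^{(k)}$, and smooth functions $\varphi_k=\varphi_k\chi^{(k)}$, with $\sum\varphi_k=1$ near $M_E$. Each $\varphi_k(D)$ has a rapidly decaying kernel. For $z$ near $E$, the symbol $(1-\sum\varphi_k)/(h-z)$ is smooth with uniform bounds, so its kernel decays rapidly as well. This gives $\calS(E,q(E))$ and \eqref{green}. Interpolating with $\|R(E+i\delta)\|_{\ell^2\to\ell^2}\le\delta^{-1}$ gives the upper bound in \eqref{rate}.

If $d\ge4$, the smallest value of $\gamma$ is $\gamma(d)=\frac{d-1}3$, and $q(d)=\frac{2(d+2)}{d-1}$. We cover the spectrum by finitely many of the above neighborhoods, and use the $\ell^2$ bound outside them. This proves the estimate in Corollary \ref{mainC} i).

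If $E$ is not a threshold and $f$ is finitely supported, then as $\delta\to0^+$
\[
\im\la R(E+i\delta)f,f\ra\longrightarrow\frac{\pi}{(2\pi)^d}\int_{M_E}|\hat f|^2\frac{dS}{|\nabla h|}.
\]
This gives \eqref{ST} for $q\ge q(E)$. All the lower bounds are proved in Section \ref{opt}.

\subsection{From decay to resolvent bounds}
The next lemma is a form of the classical argument that derives a restriction theorem from Fourier decay, see \cite{Gr,St} and, for resolvents, \cite{Cu,Ta1}.

\begin{lema}\label{slice}
Let $\chi_1$ be smooth and supported in a closed interval on which the sine does not vanish. Let $|b|\le1$ on $\T^{d-1}$, and let $G$ be the kernel of the multiplier $\chi_1(\xi_1)b(\xi')/(h-z)$. If $|G(x)|\le A\la x_1\ra^{-\gamma}$ for some $\gamma>0$, then
\[
\|G*f\|_{\ell^q}\le C(A,\gamma,\chi_1)\|f\|_{\ell^{q'}},\qquad q=2+\frac2\gamma .
\]
\end{lema}

\begin{proof}
We first show that
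\begin{equation}\label{hilb}
\Big|\int e^{iy\theta}\frac{\chi_1(\theta)}{1-\cos\theta-w}\,d\theta\Big|\les1,\qquad y\in\R,\ \ \im w>0 .
\end{equation}
Take a slightly larger interval $I$ on which $|\sin\theta|\ges1$. If $\re w$ is not a value of $1-\cos\theta$ on $I$, the integrand is bounded. Otherwise $\re w=1-\cos\theta_*$ with $\theta_*\in I$, and on $I$
\[
\frac1{1-\cos\theta-w}=\frac1{(\theta-\theta_*)\sin\theta_*-i\im w}+O(1).
\]
Indeed, both denominators are $\ges|\theta-\theta_*|$ in modulus, and they differ by $O(|\theta-\theta_*|^2)$. The first term on the right is the Fourier transform on $\R$ of a bounded one-sided exponential. Since $\check\chi_1\in L^1(\R)$, \eqref{hilb} follows.

For fixed $x_1$, consider convolution with $G(x_1,\cdot)$ on $\Z^{d-1}$. It is bounded on $\ell^2$ by \eqref{hilb}, and it maps $\ell^1$ to $\ell^\infty$ with norm at most $A\la x_1\ra^{-\gamma}$. By interpolation, its norm from $\ell^{q'}$ to $\ell^q$ is $\les\la x_1\ra^{-\gamma(1-2/q)}=\la x_1\ra^{-2/q}$. The Hardy--Littlewood--Sobolev inequality on $\Z$ completes the proof.
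\end{proof}

\section{One-dimensional waves}

For a smooth function $\psi$ supported in an interval, and for $t\ge0$, let
\[
K[\psi](t,y)=\int e^{i(y\theta-t(1-\cos\theta))}\psi(\theta)\,d\theta .
\]
Since $(h-z)^{-1}=i\int_0^\infty e^{-it(h-z)}dt$, the kernel of $\chi(D)R(z)$ for a product cutoff $\chi$ is
\begin{equation}\label{rep}
G(x)=\frac i{(2\pi)^d}\int_0^\infty e^{itz}\prod_{i=1}^dK[\chi_i](t,x_i)\,dt .
\end{equation}

Integration by parts and van der Corput's lemma give three standard bounds. For every fixed $\psi$,
\begin{equation}\label{K0}
|K[\psi](t,y)|\les\la y\ra^{-N}\qquad\text{if } t\le|y|/2 .
\end{equation}
If the sine does not vanish on the support of $\psi$, there is $C_1$ such that
\begin{equation}\label{K1}
|K[\psi](t,y)|\les(1+t+|y|)^{-N}\qquad\text{unless } C_1^{-1}\la y\ra\le t\le C_1\la y\ra .
\end{equation}
If the cosine does not vanish on the support of $\psi$, then
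\begin{equation}\label{K2}
|K[\psi](t,y)|\les\la t\ra^{-1/2}.
\end{equation}

Near an inflection point we need a dyadic form of the Airy bound. Fix a smooth $\beta$, supported in $\frac12\le|\eta|\le2$, with $\sum_\rho\beta(\eta/\rho)=1$ for $0<|\eta|\le1$. Here and below, $\rho$ runs over $1,\frac12,\frac14,\dots$

\begin{lema}\label{airy}
Let $\theta_0=\pm\frac\pi2$ and $\sigma=\sin\theta_0$. Let $\psi$ be smooth and supported in $|\theta-\theta_0|\le\frac12$, and set $\psi_\rho(\theta)=\psi(\theta)\beta(\frac{\theta-\theta_0}\rho)$. Assume $r\ge1$ and $t\approx r$, and put $L=\max(r\rho^2,\rho^{-1})$. Then
\begin{align}
|K[\psi_\rho](t,y)|&\les(rL)^{-\frac14}\Big(1+\frac{|t-\sigma y|}L\Big)^{-2},\label{K3}\\
|K[\psi](t,y)|&\les r^{-\frac14}\big(r^{\frac13}+|t-\sigma y|\big)^{-\frac14}.\label{K4}
\end{align}
\end{lema}

\begin{proof}
On the support of $\psi_\rho$ we have $|\cos\theta|\approx\rho$ and $\sin\theta=\sigma+O(\rho^2)$. Substitute $\theta=\theta_0+\rho\eta$. The second derivative of the phase in $\eta$ has size $r\rho^3$, and the higher derivatives are $O(r\rho^3)$. Note that $\rho L=\max(r\rho^3,1)$. Van der Corput's lemma gives
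\[
|K[\psi_\rho]|\les\rho\,(\rho L)^{-\frac12}\le(rL)^{-\frac14},
\]
where the last inequality holds because $L\ge r\rho^2$.

If $|t-\sigma y|\ge CL$ with $C$ large, the first derivative of the phase has size $\rho|t-\sigma y|$, and it dominates the others. Two integrations by parts give
\[
|K[\psi_\rho]|\les\rho\,(\rho|t-\sigma y|)^{-2}\le\rho\,(\rho L)^{-\frac12}\frac{L^2}{|t-\sigma y|^2}.
\]
This proves \eqref{K3}.

We always have $L\ge r^{1/3}$, and each dyadic size of $L$ comes from $O(1)$ values of $\rho$. Summing \eqref{K3} over $\rho$ gives \eqref{K4}.
\end{proof}

\section{Proof of the local estimate}

In this section we prove Proposition \ref{keyP}. Note that \eqref{loc} follows from the same bound for any exponent $q\le q(E)$.

\subsection{Critical points}
Assume $\nabla h(\xi^0)=0$. Then $E$ is even, so $\gamma(E)\le\frac{d-2}2$ and $q(E)\ge\frac{2d}{d-2}$. Choose $\chi=\chi_0^2$, where $\chi_0$ is a product cutoff on whose support none of the cosines vanishes.

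By \eqref{K2}, the product in \eqref{rep} is $O(\la t\ra^{-d/2})$. By \eqref{K0}, it is $O(\la x\ra^{-N})$ for $t\le|x|/(2\sqrt d)$. Hence $|G(x)|\les\la x\ra^{1-d/2}$, which implies \eqref{green}.

For \eqref{loc} we use the endpoint Strichartz estimate, as in \cite{TaTa}. The operators $U(t)=e^{-itH}\chi_0(D)$ are uniformly bounded on $\ell^2$, and $\|U(t)U(\tau)^*\|_{\ell^1\to\ell^\infty}\les|t-\tau|^{-d/2}$. Under these two hypotheses, and for $d\ge3$, the theorem of Keel and Tao \cite[Theorem 1.2]{KeTa} gives
\[
\Big\|\int_{\tau<t}U(t)U(\tau)^*F(\tau)\,d\tau\Big\|_{L^2_t\ell^q}\les\|F\|_{L^2_t\ell^{q'}},\qquad q=\frac{2d}{d-2}.
\]
Take $F(\tau)=e^{-iz\tau}1_{\tau<0}f$. For $t<0$ the integral equals $-ie^{-izt}\chi(D)R(z)f$. Dividing by $\|e^{-izt}\|_{L^2(t<0)}$ gives \eqref{loc}.

\subsection{Regular points}\label{reg}
From now on $\nabla h(\xi^0)\ne0$ and $j=j(\xi^0)$. As before, we assume $\xi^0_1=\dots=\xi_j^0=\frac\pi2$ and $\sin\xi_1^0\ne0$. We take the supports of the $\chi_i$ so small that \eqref{K1} applies to $\chi_1$, \eqref{K2} applies to $\chi_i$ for $i>j$, and Lemma \ref{airy} applies to $\chi_i$ for $i\le j$.

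Put $r=\la x_1\ra$. If $|x|\ge Cr$ with $C$ large, then $G(x)=O(|x|^{-N})$. To see this, use \eqref{K0} in the largest coordinate when $t\le|x|/(2\sqrt d)$, and \eqref{K1} in the first coordinate otherwise. It therefore suffices to prove \eqref{green} with $r$ in place of $\la x\ra$.

By \eqref{rep}, \eqref{K1} and \eqref{K2},
\begin{equation}\label{abs}
|G(x)|\les r^{-N}+r^{-\frac{d-j}2}\int_{t\approx r}\prod_{i\le j}|K[\chi_i](t,x_i)|\,dt .
\end{equation}
By \eqref{K4} and H\"older's inequality, the integral is bounded by a constant times
\[
r^{-\frac j4}\sup_{a\in\R}\int_{t\approx r}\big(r^{\frac13}+|t-a|\big)^{-\frac j4}dt .
\]
Consequently
\begin{equation}\label{three}
|G(x)|\les\begin{cases}
r^{-\frac{d-2}2},& j\le3,\\
r^{-\frac{d-2}2}\log(1+r),& j=4,\\
r^{-\frac{d-1}2+\frac{j-1}6},& j\ge5 .
\end{cases}
\end{equation}

Suppose that $E=2$ or $E\ge4$, so that $\gamma(E)\le\frac{d-2}2$. In view of \eqref{jE}, the bound \eqref{three} gives \eqref{green}. If $j\ne4$, Lemma \ref{slice} also gives \eqref{loc}. There are no regular points at $E=0$. It remains to prove \eqref{loc} when $j=4$, and to treat the energies $0<E<4$, $E\ne2$.

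\subsection{Four inflection coordinates}
Let $j=4$. We prove \eqref{loc} with $q=\frac{2d}{d-2}$. Put
\[
T=\chi(D)R(z),\qquad \Delta_\rho=\beta\Big(\frac{D_2-\pi/2}\rho\Big).
\]
The kernel $G_\rho$ of $\Delta_\rho T$ is given by \eqref{rep}, with $\chi_2$ replaced by its dyadic piece. The first factor is unchanged, so \eqref{abs} holds for $G_\rho$ with the same replacement.

We use \eqref{K3} for the second factor, and \eqref{K4} for the factors $1$, $3$ and $4$. For every interval $I$, H\"older's inequality gives
\[
\int_I\prod_{i\in\{1,3,4\}}|t-x_i|^{-\frac14}\,dt\les|I|^{\frac14}.
\]
Applying this to the intervals $|t-x_2|\le2^kL$, $k\ge0$, we bound the integral in \eqref{abs} by a constant times
\[
r^{-\frac34}(rL)^{-\frac14}\sum_{k\ge0}2^{-2k}(2^kL)^{\frac14}\les r^{-1}.
\]
Thus $|G_\rho(x)|\les\la x_1\ra^{-\frac{d-2}2}$, with no logarithm and uniformly in $\rho$. Lemma \ref{slice} now gives
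\begin{equation}\label{piece}
\sup_\rho\|\Delta_\rho T\|_{\ell^{q'}\to\ell^q}\les1 .
\end{equation}

Define $\tilde\Delta_\rho$ in the same way as $\Delta_\rho$, from a smooth function which is supported in $\frac14\le|\eta|\le3$ and equals $1$ on the support of $\beta$. We use the Littlewood--Paley inequalities on $\Z$, in the variable $x_2$:
\[
\|g\|_{\ell^q}\les\Big\|\Big(\sum_\rho|\Delta_\rho g|^2\Big)^{\frac12}\Big\|_{\ell^q},\qquad
\Big\|\Big(\sum_\rho|\tilde\Delta_\rho f|^2\Big)^{\frac12}\Big\|_{\ell^{q'}}\les\|f\|_{\ell^{q'}} .
\]
The first holds when $\hat g$ is supported in $|\xi_2-\frac\pi2|\le\frac12$, which is the case for $g=Tf$. Since $q'\le2\le q$, Minkowski's inequality and \eqref{piece} yield
\[
\|Tf\|_{\ell^q}^2\les\sum_\rho\|\Delta_\rho T\tilde\Delta_\rho f\|^2_{\ell^q}\les\sum_\rho\|\tilde\Delta_\rho f\|_{\ell^{q'}}^2\les\|f\|_{\ell^{q'}}^2 .
\]

\subsection{The energies $0<E<4$, $E\ne2$}
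We use Duistermaat's uniform estimate for simple singularities \cite[Section 4.3]{Du}, in the following form. Let $\Phi(v,p)$ be smooth and real near $(v_0,p_0)\in\R^n\times\R^m$. Assume that $\Phi(\cdot,p_0)$ has at $v_0$ a critical point of type $A_k$ or $D_4$, and let $\kappa$ be its index as defined in Section \ref{geo}. Then there are compact neighborhoods $V$ of $v_0$ and $Y$ of $p_0$ such that
\begin{equation}\label{dui}
\sup_{p\in Y}\Big|\int e^{i\mu\Phi(v,p)}a(v,p)\,dv\Big|\le C_a\la\mu\ra^{-\frac n2+\kappa},\qquad\mu\in\R,
\end{equation}
for every smooth $a$ supported in $\{v\in V\}$.

For $\lambda$ near $E$, write $M_\lambda$ near $\xi^0$ as a graph $\xi_1=\phi(\xi',\lambda)$, and set
\[
\sigma_\lambda(x)=\int_{M_\lambda}e^{ix\cdot\xi}\chi(\xi)\frac{dS}{|\nabla h|}
=\int e^{i(x_1\phi(\xi',\lambda)+x'\cdot\xi')}a(\xi',\lambda)\,d\xi' .
\]
Consider $\Phi=\phi(\xi',\lambda)+y\cdot\xi'$, with parameters $p=(y,\lambda)$. Let $y^0=-\nabla_{\xi'}\phi((\xi^0)',E)$. At $p_0=(y^0,E)$, the function $\Phi$ is a non-zero multiple of the height function, plus a constant. By Proposition \ref{geoP}, \eqref{dui} applies with $n=d-1$ and $\kappa\le\kappa(E)$.

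Choose $\epsilon>0$ so that $Y$ contains the set $\{|y-y^0|\le2\epsilon,\ |\lambda-E|\le\epsilon\}$. Then shrink the support of $\chi$ so that on it
\[
\xi'\in V,\qquad |h(\xi)-E|\le\epsilon,\qquad |\nabla_{\xi'}\phi(\xi',h(\xi))+y^0|\le\epsilon .
\]
Let $x\ne0$. If $|x'-x_1y^0|\le2\epsilon|x_1|$, we use \eqref{dui} with $\mu=x_1$ and $y=x'/x_1$. Otherwise the gradient of the phase is $\ges|x|$, and we integrate by parts. In both cases
\begin{equation}\label{dec}
\sup_\lambda|\sigma_\lambda(x)|\les\la x\ra^{-\gamma(E)} .
\end{equation}

It remains to pass from $\sigma_\lambda$ to $G$. Take $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[C_1^{-1},C_1]$. By \eqref{K1}, inserting $\psi(t/r)$ in \eqref{rep} changes $G(x)$ by $O(r^{-N})$. The product in \eqref{rep} equals $\int e^{-it\lambda}\sigma_\lambda(x)\,d\lambda$, by the coarea formula. Hence
\[
G(x)=\frac i{(2\pi)^d}\int\sigma_\lambda(x)\Psi(\lambda)\,d\lambda+O(r^{-N}),\qquad
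\Psi(\lambda)=r\int e^{ir\tau(z-\lambda)}\psi(\tau)\,d\tau .
\]
The support of $\psi$ stays away from $0$, so the functions $e^{-r\tau\im z}\psi(\tau)$ are uniformly bounded in $C^2$. It follows that
\[
|\Psi(\lambda)|\les r(1+r|\lambda-\re z|)^{-2},\qquad \|\Psi\|_{L^1}\les1 .
\]
By \eqref{dec}, $|G(x)|\les r^{-\gamma(E)}$. This gives \eqref{green}, as explained in Section \ref{reg}, and Lemma \ref{slice} gives \eqref{loc}. The proof of Proposition \ref{keyP} is complete.

\section{The optimality of $q(E)$}\label{opt}

We use Knapp examples; for $E=d$ the example is the one from \cite{TaTa}. For each $E$ and small $\delta$, we find a point $\xi^0\in M_E$ and a parallelepiped $P$, centered at the origin and of diameter $o(1)$, such that
\begin{equation}\label{box}
|h(\xi^0+\eta)-E|\les\delta\quad(\eta\in P),\qquad |P|\approx\delta^{1+\gamma(E)} .
\end{equation}

If $E\in\{0,2\}$, we take for $\xi^0$ a critical point of $h$ and for $P$ a cube of side $\delta^{1/2}$. In the other cases $s=\nabla h(\xi^0)$ will satisfy $s_1\ne0$, and
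\[
P=\{\eta:\ |s\cdot\eta|\le C_0\delta,\ \ |\eta_i|\le a_i\text{ for }2\le i\le d\},
\]
where $C_0$ is a large constant. The point $\xi^0$ and the lengths $a_i$ are chosen as follows.

If $0<E<2$, we take any point of $M_E$ with $s_1\ne0$, and all $a_i=\delta^{1/2}$.

If $E\ge3$, we let $j=\lfloor E\rfloor$ and take a point of $M_E$ whose first $j$ coordinates equal $\frac\pi2$. We put $a_i=\delta^{1/3}$ for $i\le j$, and $a_i=\delta^{1/2}$ for $i>j$. Then $|\eta_1|\les\delta^{1/3}$ on $P$, and the Taylor expansion of $h$ has no quadratic terms in the first $j$ coordinates. The exponent of $|P|$ is
\[
1+\frac{j-1}3+\frac{d-j}2=1+\gamma(E).
\]

If $2<E<3$, we take $\xi^0_1=\xi^0_2=\frac\pi2$, $a_2=\delta^{1/4}$, and $a_i=\delta^{1/2}$ for $i\ge3$. Then $|\eta_1+\eta_2|\les\delta^{1/2}$ on $P$. The function $F(\eta)=\sin\eta-\eta$ is odd, and $F'(\eta)=O(\eta^2)$. Hence
\[
|F(\eta_1)+F(\eta_2)|\les|\eta_1+\eta_2|\,(|\eta_1|+|\eta_2|)^2\les\delta .
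\]
The exponent of $|P|$ is $1+\frac14+\frac{d-2}2=1+\gamma(E)$.

In each of the last three cases we have shown that
\begin{equation}\label{flat}
h(\xi^0+\eta)-E=s\cdot\eta+O(\delta),\qquad\eta\in P .
\end{equation}
For small $\delta$ the implicit constant does not depend on $C_0$. This proves \eqref{box}.

Write $P=A[-1,1]^d$. Let $\varphi\in C_c^\infty(\R^d)$ equal $1$ on $[-1,1]^d$, and define $f$ by $\hat f(\xi^0+\eta)=\varphi(A^{-1}\eta)$. Then $|f(x)|\les|P|\la A^Tx\ra^{-N}$. Since $\|A\|\les1$, sums of powers of the right side over $\Z^d$ are comparable to the corresponding integrals. Thus $\|f\|_{\ell^{q'}}\les|P|^{1/q}$. On the other hand, by \eqref{box},
\[
\im\la R(E+i\delta)f,f\ra=\frac1{(2\pi)^d}\int\frac{\delta\,|\hat f(\xi)|^2}{(h(\xi)-E)^2+\delta^2}\,d\xi\ges\frac{|P|}\delta .
\]
Therefore
\[
\|R(E+i\delta)\|_{\ell^{q'}\to\ell^q}\ges\delta^{-1}|P|^{1-\frac2q}\approx\delta^{(1+\gamma(E))(1-\frac2q)-1}.
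\]
This is the lower bound in \eqref{rate} for small $\delta$. For $\delta\approx1$ it follows by applying $R(z)$ to $(H-z)1_{\{0\}}$. The exponent of $\delta$ is negative exactly when $q<q(E)$. This completes the proof of Theorem \ref{mainT}, and the choice $E=d$ completes that of Corollary \ref{mainC} i).

Assume now that $E$ is not a threshold. Take $C_0$ larger than the constant in \eqref{flat}. By the intermediate value theorem, $M_E$ then meets every segment of $\xi^0+P$ in the first coordinate direction. Hence
\[
\|\hat f\|^2_{L^2(M_E)}\ges a_2\cdots a_d\approx|P|/\delta ,
\]
and \eqref{ST} forces $q\ge q(E)$. This completes the proof of Corollary \ref{mainC} ii).

Finally, let $E\ne0,2$, and suppose that $|G_{E+i\delta}(x)|\les\la x\ra^{-\gamma'}$ for small $\delta$, with $\gamma'>\gamma(E)$. Let $\chi$ be a product cutoff with small support at the point $\xi^0$ chosen above. The kernel of $\chi(D)R(E+i\delta)$ has the same decay. By Lemma \ref{slice}, this operator is uniformly bounded from $\ell^{q'}$ to $\ell^q$ for $q=2+\frac2{\gamma'}<q(E)$. But $\chi(D)f=f$ for small $\delta$, so this contradicts the lower bound just obtained. This completes the proof of Theorem \ref{greenT}.

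\end{document}
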